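\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\bbeta{\boldsymbol\beta}

\title{On the Regularity of the Moduli Part of a Generalized K\"ahler Pair}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Hacon and P\u aun expected the moduli part in their canonical bundle formula to have a smooth semipositive representative whenever the nef part has one. We show that this fails for elliptic threefolds, where no H\"older exponent works for all examples. For projective fibrations with non-uniruled fibers we prove the optimal substitute: the moduli part has H\"older continuous potentials, and it has a smooth semipositive representative on an alteration of the base.
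\end{abstract}
\maketitle
\tableofcontents

Let $(X,B+\bbeta)$ be a generalized klt or lc pair on a compact K\"ahler variety. Let $f:X\to Z$ be a projective morphism with connected fibers onto a normal compact K\"ahler variety, such that $K_X+B+\bbeta_X=f^*\gamma$. The canonical bundle formula of Hacon and P\u aun \cite[Theorem 2.3]{HP24} gives
\[\gamma=K_Z+B_Z+\bbeta^Z_Z,\]
where the moduli part $\bbeta^Z$ is b-nef.

For ordinary algebraic pairs the moduli part is even b-semiample, by a theorem of Bakker, Filipazzi, Mauri and Tsimerman \cite{BFMT25}. A transcendental class has no sections, so one looks for a metric version of this property. We call $\bbeta$ \emph{semipositive} if, on some resolution to which it descends, it is represented by a smooth semipositive form.

Under a toroidal hypothesis on $f$, Hacon and P\u aun prove that a semipositive nef part yields a positive current with zero Lelong numbers in the moduli class \cite[Theorem 5.2]{HP24}. In \cite[Remark 2.4]{HP24} they predict that $\bbeta^Z$ then has a smooth positive representative. We read ``positive'' there as semipositive, which is the condition preserved on higher models. Our first result shows that this prediction fails, by an arbitrarily large margin.

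\begin{theorem}\label{t-neg}
Let $m\geq 5$ be an odd integer. There exist a smooth projective threefold $X$, a smooth closed semipositive $(1,1)$-form $\beta$ on $X$, and an elliptic fibration $f:X\to Z$ onto a normal projective surface with $K_X+[\beta]=f^*\gamma$, such that the following hold for every resolution $Z'\to Z$.
\begin{enumerate}
\item The moduli part $\bbeta^Z$ descends to $Z'$, and $\bbeta^Z_{Z'}$ contains exactly one closed positive current $T$.
\item The local potentials of $T$ are H\"older continuous with exponent $2/m$, and this exponent cannot be increased. In particular $\bbeta^Z$ is not semipositive.
\item If $\tau:Z_1\to Z'$ is an alteration and $\tau^*\bbeta^Z_{Z'}$ contains a smooth semipositive form, then $m$ divides $\deg\tau$.
\end{enumerate}
\end{theorem}

Here an \emph{alteration} is a surjective generically finite morphism from a connected projective manifold. A nef class on a curve is semipositive. So three is the smallest dimension in which an example with positive dimensional fibers can exist.

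The second result shows that nothing worse happens when the fibers are not uniruled.

\begin{theorem}\label{t-pos}
Let $f:X\to Z$ be a morphism of normal projective varieties with $f_*\mathcal O_X=\mathcal O_Z$. Let $(X,B+\bbeta)$ be a generalized lc pair such that $B$ is a $\Q$-divisor, $\bbeta$ is semipositive and $K_X+B+\bbeta_X=f^*\gamma$. Assume that the general fiber of $f$ is not uniruled or, more generally, that $\bbeta$ restricts to zero on it. Let $Z'\to Z$ be a projective resolution to which $\bbeta^Z$ descends. Then
\begin{enumerate}
\item there is an alteration $\tau:Z_1\to Z'$ such that $\tau^*\bbeta^Z_{Z'}$ contains a smooth semipositive form, and
\item $\bbeta^Z_{Z'}$ contains a closed positive current with H\"older continuous potentials.
\end{enumerate}
\end{theorem}

The class $\bbeta$ may be transcendental. By Theorem \ref{t-neg}, neither the degree in (1) nor the exponent in (2) can be bounded in terms of the dimension and the coefficients of $B$.

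These results answer one question from \cite{HP24}, and their scope is narrower than that paper's. They fall short of a full metric analog of b-semiampleness. When $\bbeta$ is nonzero on the general fiber, we do not prove that the moduli part has bounded potentials.

We now describe the ideas and their origin. The nef part in Theorem \ref{t-neg} is $\sqrt{-1}\,\eta\wedge\bar\eta$, where $\eta$ is a holomorphic $1$-form on a surface and an eigenvector of an automorphism of order $m$. This $(1,1)$-form is the only positive current in its class, and it becomes singular on the quotient surface. The same mechanism is familiar for $m=2$ from the eigencurrents of Kummer surfaces; see \cite{CD20}, and \cite{FT18} for nef classes on K3 surfaces without smooth semipositive representatives. We remove the singularity on the total space by letting the group act freely on an elliptic curve, as in the classical construction of bielliptic surfaces.

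The uniqueness of the current is closely related to Simpson's theorem on the connectedness of the leaves of a holomorphic $1$-form \cite{Sim93}. We give a short direct proof, using the standard compact operator argument for invariant functions of a product of measure preserving flows. The deep input in Theorem \ref{t-pos} is \cite{BFMT25}.

\section{Preliminaries}

We follow the conventions of \cite[Section 1]{HP24} and write $dd^c=\sqrt{-1}\partial\bar\partial$. A generalized pair $(X,B+\bbeta)$ is given by a resolution $\nu:X'\to X$, an $\R$-divisor $B'$ with simple normal crossings support and a nef class $\bbeta_{X'}$. One requires that $B=\nu_*B'\geq0$ and that $K_{X'}+B'+\bbeta_{X'}$ is pulled back from $X$.

Suppose that $K_X+B+\bbeta_X=f^*\gamma$. On a model $\mu:Z'\to Z$, the boundary part $B_{Z'}$ is the usual discriminant divisor of the sub-pair $(X',B')$. The moduli part is
\[\bbeta^Z_{Z'}=\mu^*\gamma-(K_{Z'}+B_{Z'}).\]

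\begin{lemma}\label{l-bc}
Let $\tau:Z_1\to Z'$ be a surjective generically finite morphism of normal projective varieties, with $Z'$ smooth. Let $B_{Z_1}$ be the boundary part of the log crepant base change to $Z_1$. If $\tau$ is finite, or if $\bbeta^Z$ descends to $Z'$, then
\[K_{Z_1}+B_{Z_1}=\tau^*(K_{Z'}+B_{Z'}).\]
\end{lemma}
\begin{proof}
The finite case is due to Ambro; see \cite[Lemma 1.12]{HP24}. In the other case, choose a resolution $Z''\to Z'$ which flattens $\tau$. The normalization of $Z''$ in the function field of $Z_1$ is finite over $Z''$ and maps birationally to $Z_1$. By assumption $K_{Z''}+B_{Z''}$ is the pull-back of $K_{Z'}+B_{Z'}$. Apply the finite case over $Z''$ and push forward to $Z_1$.
\end{proof}

We will use the following two results.

\begin{theorem}[\cite{CKP12}]\label{t-ckp}
Let $(Y,\Delta)$ be a projective log smooth pair with rational coefficients in $[0,1]$. If $K_Y+\Delta$ is numerically equivalent to an effective $\Q$-divisor, then it is $\Q$-linearly equivalent to one.
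\end{theorem}

\begin{theorem}[\cite{BFMT25}]\label{t-bfmt}
Let $g:Y\to W$ be a morphism of normal projective varieties with $g_*\mathcal O_Y=\mathcal O_W$. Let $\Delta$ be a $\Q$-divisor such that $K_Y+\Delta\sim_{\Q,W}0$. Assume that, over the generic point of $W$, the divisor $\Delta$ is effective and $(Y,\Delta)$ is lc. Then the moduli part is b-semiample.
\end{theorem}

\section{A rigid class on a product of curves}

Fix an odd integer $m\geq5$ and let $\zeta=e^{2\pi\sqrt{-1}/m}$. Let $C$ be the smooth projective curve with affine equation
\[y^2=1-x^m.\]
It has one point at infinity, and an automorphism $\sigma(x,y)=(\zeta x,y)$ of order $m$. The form $\eta_C=dx/y$ is holomorphic, has no zero on $D:=C\setminus\{\infty\}$, and satisfies $\sigma^*\eta_C=\zeta\eta_C$.

Let $\Lambda\subset\C$ be the group of periods of $\eta_C$ along loops in $D$. It is a nonzero $\Z[\zeta]$-module. Since $m\notin\{1,2,3,4,6\}$, the ring $\Z[\zeta]$ is dense in $\C$, and hence so is $\Lambda$.

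The local primitives of $\eta_C$ are coordinates on $D$ whose transition maps are translations. For $t\in\C$ and $p\in D$, let $\phi_t(p)$ be the end point of the straight path which starts at $p$ and along which $\int\eta_C=t$. This point is defined unless the path meets $\infty$, so it is defined for $p$ outside a finite union of segments. Up to null sets, $\phi_t$ is a bijection with inverse $\phi_{-t}$, and it preserves the finite measure $dA=\sqrt{-1}\,\eta_C\wedge\bar\eta_C$. Thus
\[U_th:=h\circ\phi_t\]
is a unitary operator on $L^2(C,dA)$, with $U_t^*=U_{-t}$.

\begin{lemma}\label{l-const}
Let $V\subset L^2(C,dA)$ be a finite dimensional subspace which is stable under every $U_t$. Then $V$ consists of constant functions.
\end{lemma}
\begin{proof}
Choose an open set $D_0\Subset D$ such that the restriction $V\to L^2(D_0)$ is injective. For small $s,t$ we have $\phi_t\circ\phi_s=\phi_{s+t}$ on $D_0$, and so $U_sU_t=U_{s+t}$ on $V$. Restricting to $D_0$ also shows that $U_t|_V$ is continuous in $t$ near $0$.

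The unitary operators $U_t|_V$ with $t$ small therefore commute. So $V$ has a basis of functions $h$ such that
\[U_th=e^{\sqrt{-1}\,\ell(t)}h\qquad\text{for all small }t,\]
where $\ell:\C\to\R$ is $\R$-linear and depends on $h$.

In each flat coordinate $z$, such an $h$ agrees almost everywhere with a constant multiple of $e^{\sqrt{-1}\,\ell(z)}$. Since $D$ is connected and $h\neq0$, none of these constants vanishes. Continuation along loops gives $\ell(\Lambda)\subset2\pi\Z$. As $\Lambda$ is dense, $\ell=0$ and $h$ is constant.
\end{proof}

Let $S=C\times C$, and define
\[\eta={\rm pr}_1^*\eta_C+{\rm pr}_2^*\eta_C,\qquad \beta_S=\sqrt{-1}\,\eta\wedge\bar\eta.\]
The form $\beta_S$ is smooth, closed and semipositive, and $\beta_S\wedge\beta_S=0$.

\begin{proposition}\label{p-rigid}
Every $\beta_S$-psh function on $S$ is constant.
\end{proposition}
\begin{proof}
Let $\varphi$ be $\beta_S$-psh. Since $\beta_S\geq0$, so is $\max(\varphi,-k)$ for every $k$, and we may assume that $\varphi$ is bounded. Then $\varphi\in W^{1,2}(S)$.

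The positive measure $(\beta_S+dd^c\varphi)\wedge\beta_S$ has total mass $\int_S\beta_S^2=0$. Hence $dd^c\varphi\wedge\beta_S=0$, and Stokes' theorem gives
\[0=\int_Sdd^c(\varphi^2)\wedge\beta_S=2\int_S\sqrt{-1}\,\partial\varphi\wedge\bar\partial\varphi\wedge\beta_S.\]
It follows that $\partial\varphi\wedge\eta=0$ almost everywhere. In flat coordinates $(z_1,z_2)$ on $D\times D$, the real function $\varphi$ is thus killed by $\partial_{z_1}-\partial_{z_2}$ and by its conjugate. So it depends locally only on $z_1+z_2$. Consequently, for every $t\in\C$,
\begin{equation}\label{e-inv}
\varphi(\phi_t(p),\phi_{-t}(q))=\varphi(p,q)\qquad\text{for almost all }(p,q).
\end{equation}

Consider the Hilbert--Schmidt operator
\[(Kh)(p)=\int_C\varphi(p,q)h(q)\,dA(q).\]
By \eqref{e-inv} we have $U_tK=KU_{-t}$ for all $t$. Taking adjoints gives $K^*U_t=U_{-t}K^*$. Thus every $U_t$ commutes with the compact self-adjoint operator $KK^*$.

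The eigenspaces of $KK^*$ with nonzero eigenvalue are finite dimensional, and they span the closure of the image of $K$. By Lemma \ref{l-const} they consist of constants. Therefore $\varphi(p,q)$ is almost everywhere independent of $p$. Exchanging the two factors shows that it is also independent of $q$. A quasi-psh function which is constant almost everywhere is constant.
\end{proof}

\section{Proof of Theorem \ref{t-neg}}

\subsection{The fibration}
Let $G=\langle\sigma\rangle$ act diagonally on $S$. Only finitely many points have a nontrivial stabilizer. Since $\sigma^*\eta=\zeta\eta$, the form $\beta_S$ is $G$-invariant.

Let $E$ be an elliptic curve, on which $\sigma$ acts as translation by a point of order $m$. Set
\[X=(S\times E)/G,\qquad Z=S/G,\]
and let $f:X\to Z$ and $\pi:S\to Z$ be the natural maps. The action on $S\times E$ is free. Hence $X$ is a projective manifold, and the pull-back of $\beta_S$ descends to a smooth closed semipositive form $\beta$ on $X$. We regard $X$ as a generalized klt pair with zero boundary and nef part $\overline\beta$. The general fiber of $f$ is $E$.

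Near a point $s\in S$, let $w_s$ be the primitive of $\eta$ which vanishes at $s$. The stabilizer of $s$ multiplies $w_s$ by $m$-th roots of unity. So $w_s^m=h_s\circ\pi$ for a holomorphic function $h_s$ near $\pi(s)$.

The continuous psh function $|h_s|^{2/m}$ pulls back to the potential $|w_s|^2$ of $\beta_S$. Two such potentials differ locally by an invariant pluriharmonic function, which is the real part of an invariant holomorphic function. These functions therefore define a class $b\in H^{1,1}_{\rm BC}(Z)$, together with a positive current $T_Z\in b$, and $f^*b=[\beta]$.

The map $\pi$ is \'etale in codimension one, and $G$ preserves the holomorphic $1$-form of $E$. Hence $K_X\sim_\Q f^*K_Z$, and
\[K_X+[\beta]=f^*\gamma,\qquad\text{where }\gamma=K_Z+b.\]

\subsection{The moduli part}
Let $\mu:Z'\to Z$ be any resolution. Let $S'$ be the normalization of $Z'$ in the function field of $S$, with its maps $\pi':S'\to Z'$ and $\rho:S'\to S$.

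The log crepant base change of $f$ to $S$ is the product $S\times E\to S$ with zero boundary. Its boundary part on $S'$ is therefore given by $K_{S'}+B_{S'}=\rho^*K_S$. Since $\pi'$ is finite, Lemma \ref{l-bc} gives
\[\pi'^*(K_{Z'}+B_{Z'})=\rho^*K_S=\pi'^*\mu^*K_Z.\]
Thus $K_{Z'}+B_{Z'}=\mu^*K_Z$ and
\[\bbeta^Z_{Z'}=\mu^*b.\]
This holds on every resolution, so $\bbeta^Z$ descends to each of them. The class $\mu^*b$ contains the positive current $T=\mu^*T_Z$.

Any other positive current in this class has the form $T+dd^c\varphi$. Pulling $\varphi$ back gives a $\beta_S$-psh function on the complement of a finite subset of $S$. Plurisubharmonic functions extend across points of a surface, so $\varphi$ is constant by Proposition \ref{p-rigid}. This proves (1).

\subsection{The potentials}
The local potentials $|h_s\circ\mu|^{2/m}$ of $T$ are H\"older continuous with exponent $2/m$.

To see that this is optimal, let $P=(0,1)\in C$ and $s=(P,P)$. In flat coordinates centered at $s$, the action is $(z_1,z_2)\mapsto(\zeta z_1,\zeta z_2)$, and $w_s=z_1+z_2$. The minimal resolution of this quotient singularity has a single exceptional curve $\Gamma$. It has a chart with coordinates
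\[u=z_1^m,\qquad v=z_2/z_1,\]
in which $\Gamma=\{u=0\}$. In this chart our potential is
\begin{equation}\label{e-pot}
|z_1+z_2|^2=|u|^{2/m}\,|1+v|^2.
\end{equation}
The surface $Z'$ maps to the minimal resolution, isomorphically over a general point of $\Gamma$. We also write $\Gamma$ for the strict transform on $Z'$. Near a general point of $\Gamma$, every potential of $T$ differs from \eqref{e-pot} by a pluriharmonic function. It is therefore not H\"older continuous with any exponent greater than $2/m$. This proves (2).

\subsection{Alterations}
Let $\tau:Z_1\to Z'$ be an alteration, and suppose that $\vartheta\in\tau^*\mu^*b$ is a smooth semipositive form. Write $\vartheta=\tau^*T+dd^c\psi$. Then $\psi$ is continuous.

Let $Z^\circ\subset Z'$ be a dense Zariski open set over which $\tau$ is \'etale. For $k\geq1$ define
\[\varphi_k(z)=\frac1k\log\sum_{a\in\tau^{-1}(z)}e^{k\psi(a)},\qquad z\in Z^\circ.\]
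This function is bounded and $T+dd^c\varphi_k\geq0$ on $Z^\circ$. It extends to $Z'$ with the same property, so it is constant by (1).

All power sums of the numbers $e^{\psi(a)}$, $a\in\tau^{-1}(z)$, are thus independent of $z$. Hence $\psi$ takes finitely many values on $\tau^{-1}(Z^\circ)$. By continuity it is constant, and so $\tau^*T=\vartheta$ is smooth.

Let $\Gamma_i\subset Z_1$ be the curves which dominate $\Gamma$, and let $e_i$ be the ramification index along $\Gamma_i$. Let $t$ be a local equation of $\Gamma_i$ at a general point. There the pull-back of \eqref{e-pot} is $|t|^{2e_i/m}$ times a smooth positive function. This is smooth only if $m$ divides $e_i$. Since
\[\deg\tau=\sum_ie_i\deg(\Gamma_i\to\Gamma),\]
statement (3) follows.\qed

\section{Proof of Theorem \ref{t-pos}}

Let $\nu:X'\to X$ be a projective log resolution to which $\bbeta$ descends, and on which it is represented by a smooth semipositive form $\beta'$. Put $f'=f\circ\nu$, so that
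\[K_{X'}+B'+[\beta']=f'^*\gamma.\]
Let $F$ be a very general fiber of $f$ and let $F'$ be the corresponding fiber of $f'$. Write $B'|_{F'}=B^+-B^-$, where $B^\pm$ are effective without common components. The divisor $B^-$ is exceptional over $F$.

\medskip
\noindent\emph{Step 1: the form $\beta'$ is a pull-back over an open subset of $Z$.}
Suppose first that $F$ is not uniruled and that $d=\dim F>0$. Then $K_{F'}$ is pseudo-effective by \cite{BDPP13}. If $\omega$ is a K\"ahler form on $X$, we get
\[0\leq\int_{F'}\beta'\wedge(\nu^*\omega)^{d-1}=-(K_{F'}+B^+)\cdot(\nu^*\omega)^{d-1}\leq0.\]
Hence $\beta'|_{F'}=0$. So under either hypothesis of the theorem, the class of $\beta'$ vanishes on $F'$.

Let $Z^\circ\subset Z$ be a smooth dense Zariski open set over which $f'$ is smooth. The class of $\beta'$ vanishes on every fiber over $Z^\circ$. A semipositive form with zero class on a projective manifold is zero, so $\beta'$ itself vanishes on these fibers.

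By semipositivity, the vertical tangent vectors then lie in the kernel of $\beta'$. Since $\beta'$ is closed and the fibers are connected, there is a smooth form $\beta^\circ$ on $Z^\circ$ such that $\beta'=f'^*\beta^\circ$ over $Z^\circ$.

\medskip
\noindent\emph{Step 2: we have $K_{X'}+B'\sim_\Q V$ for a vertical $\R$-divisor $V$.}
By Step 1, $K_{F'}+B^+\equiv B^-$. The coefficients of $B$ are rational, and the classes of the exceptional divisors of $F'\to F$ are linearly independent. Therefore $B^\pm$ are $\Q$-divisors.

By Theorem \ref{t-ckp}, $K_{F'}+B^+\sim_\Q N$ for some $N\geq0$. The divisor $N-B^-$ is numerically trivial and has effective push-forward to $F$. It is effective by the negativity lemma, and hence zero. Thus $K_{F'}+B'|_{F'}\sim_\Q0$. As $F'$ is very general, the same holds on the generic fiber, which proves the claim.

\medskip
\noindent\emph{Step 3: splitting the moduli part on an alteration.}
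Take a multisection of $f'$, flatten $f'$, and resolve. This gives an alteration $\tau:Z_1\to Z'$ with two properties:
\begin{itemize}
\item there is a morphism $j:Z_1\to X'$ over $Z$;
\item the normalization $Y$ of the main component of $X'\times_ZZ_1$ is equidimensional over $Z_1$.
\end{itemize}
Both persist when $Z_1$ is replaced by a higher smooth model. Let $g:Y\to Z_1$ and $q:Y\to X'$ be the projections, and let $\gamma_1$ be the pull-back of $\gamma$ to $Z_1$.

The form $\beta_1=j^*\beta'$ is smooth and semipositive. By Step 1 we have $q^*\beta'=g^*\beta_1$ over a dense open set. By continuity this equality holds everywhere on a resolution of $Y$. Therefore
\begin{equation}\label{e-V}
[q^*V]=g^*(\gamma_1-[\beta_1]).
\end{equation}
In particular $q^*V$ is a vertical $\R$-Cartier divisor which is numerically trivial over $Z_1$. By Zariski's lemma it is a multiple of the fiber over each codimension one point of $Z_1$. Since $g$ is equidimensional and $Z_1$ is smooth, $q^*V=g^*L$ for an $\R$-divisor $L$ on $Z_1$. Pull-back under a surjective morphism of projective manifolds is injective on cohomology, so \eqref{e-V} gives
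\[\gamma_1=[\beta_1]+[L].\]

Define $B_Y$ by $K_Y+B_Y=q^*(K_{X'}+B')$, and put $\Delta=B_Y-g^*L$. Then $K_Y+\Delta\sim_\Q0$, and in particular $\Delta$ is a $\Q$-divisor.

Let $Y_0$ be the normalization of the main component of $X\times_ZZ_1$, and let $\Delta_0$ be the push-forward of $\Delta$. Then $K_{Y_0}+\Delta_0\sim_\Q0$ and $(Y,\Delta)\to(Y_0,\Delta_0)$ is crepant. Over the generic point of $Z_1$, this pair is lc and $\Delta_0$ is the base change of $B$, so it is effective there. Thus Theorem \ref{t-bfmt} applies to $(Y_0,\Delta_0)\to Z_1$.

The discriminant of this fibration is $B_{Z_1}-L$, so its moduli divisor is
\[M\sim_\Q L-K_{Z_1}-B_{Z_1}.\]
After replacing $Z_1$ by a higher model, we may assume that $M$ is semiample. By Lemma \ref{l-bc},
\[\tau^*\bbeta^Z_{Z'}=\gamma_1-(K_{Z_1}+B_{Z_1})=[\beta_1]+[M].\]
Both summands contain smooth semipositive forms. This proves (1).

\medskip
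\noindent\emph{Step 4: descent to $Z'$.}
Let $\theta$ be a smooth representative of $\bbeta^Z_{Z'}$. By (1) there is a smooth function $\psi$ on $Z_1$ with $\tau^*\theta+dd^c\psi\geq0$. Define
\[\varphi(z)=\max_{\tau^{-1}(z)}\psi.\]
This function is $\theta$-psh on the open set over which $\tau$ is \'etale. It suffices to show that $\varphi$ is H\"older continuous on $Z'$, since it is then $\theta$-psh everywhere.

Let $Z_1\xrightarrow{\,r\,}Z_2\xrightarrow{\,p\,}Z'$ be the Stein factorization of $\tau$. The function $\psi$ is psh on the fibers of $\tau$, so it is constant on their connected components. Hence $\psi=\psi_2\circ r$ for a function $\psi_2$ on $Z_2$.

Embed the three varieties as compact real algebraic subsets of Euclidean spaces, and let $\delta$ denote the induced distances. We use the \L ojasiewicz inequality \cite[Corollary 2.6.7]{BCR98}: if $A_1,A_2$ are continuous semialgebraic functions on a compact semialgebraic set, and $A_1$ vanishes wherever $A_2$ does, then $|A_1|\leq c|A_2|^\kappa$ for some $c,\kappa>0$.

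The Lipschitz function $\psi(a)-\psi(a')$ on $Z_1\times Z_1$ vanishes on the set $R=\{r(a)=r(a')\}$. Therefore
\[|\psi(a)-\psi(a')|\leq c\,{\rm dist}\big((a,a'),R\big)\leq c'\,\delta\big(r(a),r(a')\big)^\kappa.\]
So $\psi_2$ is H\"older continuous.

The finite surjective map $p$ is open, because $Z'$ is normal. Hence the Hausdorff distance $H(z,z')$ between $p^{-1}(z)$ and $p^{-1}(z')$ is continuous. It is also semialgebraic and vanishes on the diagonal. Thus $H(z,z')\leq c''\delta(z,z')^{\kappa'}$ for some $\kappa'>0$. Finally,
\[|\varphi(z)-\varphi(z')|\leq c'H(z,z')^\kappa\leq c'''\delta(z,z')^{\kappa\kappa'}.\]
This proves (2).\qed

\begin{remark}
The two theorems suggest a corrected form of \cite[Remark 2.4]{HP24}: if $\bbeta$ is semipositive, is $\bbeta^Z$ semipositive after an alteration? Our proof uses the vanishing of $\bbeta$ on the general fiber from Step 1 onward. It does not decide this question even for conic bundles.
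\end{remark}

\end{document}
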